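\documentclass[oneside,a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\mc}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Submanifolds with constant Moebius curvature\\ in codimension at most $n-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

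\begin{document}
\maketitle

\begin{abstract}
Umbilic-free immersions $f\colon M^n\to\R^{n+p}$ with constant Moebius curvature are classified for $p\le n-3$, with no hypothesis on the normal bundle. This bound is optimal. The classification holds in every codimension if $f$ has a principal normal of multiplicity at least two.
\end{abstract}

\section{Introduction}

C. P. Wang \cite{Wa} attached to every umbilic-free immersion $f\colon M^n\to\R^{n+p}$ a Riemannian metric that is unchanged by conformal transformations of the ambient space, the \emph{Moebius metric}. A basic problem is to find the submanifolds with \emph{constant Moebius curvature}, those for which this metric has constant sectional curvature.

For hypersurfaces of dimension $n\ge4$ the problem was solved in \cite{GLLMW}, and again in \cite{LMW2}. Up to Moebius transformations, the solutions are locally cylinders, cones and rotation hypersurfaces over explicit curves called curvature spirals. Hypersurfaces of $\R^4$ with three distinct principal curvatures were treated in \cite{LMW1}.

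Higher codimension was taken up by Antas and Tojeiro \cite{AT}. They obtained the same three constructions, with the spiral replaced by a submanifold of a space form that has the curvature of that space form and a mean curvature vector of prescribed length. Their theorem requires that $n\ge5$, that $2p\le n$, that the normal bundle be flat, and that the number of principal normals be constant. Still with flat normal bundle, they also covered immersions with just two principal normals, and immersions $M^4\to\R^6$ with a double one. The subsequent papers \cite{A1,A2} study related curvature conditions, again for flat normal bundles.

In this article we drop the flatness of the normal bundle and enlarge the range of codimensions to $p\le n-3$. We prove that, on an open dense subset, every such immersion with constant Moebius curvature is given by one of the three constructions. The same holds in any codimension if there is a principal normal of multiplicity at least two at each point. The precise statement is Theorem \ref{main}. Submanifolds with nonflat normal bundle do occur, already for $p=2$ (Example \ref{nonflat}), and the conclusion fails for $p=n-2$ in every dimension (Example \ref{torus}). We do not obtain a full classification for $p=n-2$. There we reduce the remaining case to a question about orthogonal coordinates in space forms (Proposition \ref{border}).

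As in \cite{AT}, the heart of the matter is to show that the orthogonal complement of the principal distribution is totally geodesic for the Moebius metric. Our argument for this is different and needs no principal frame. Following Moore \cite{Mo}, we pass to the light cone, where the Gauss equation produces a flat bilinear form. The normalization of the Moebius metric gives this form constant norm. We then follow it along the leaves, as is customary for nullity foliations. Along a circle in a leaf its squared norm is a positive combination of squares of rational functions, and an inspection of the poles shows that each of these functions is constant.

\section{Preliminaries}

We write $\Q^N_{\tilde c}$ for the simply connected space form of dimension $N$ and curvature $\tilde c$. The induced metric, second fundamental form and mean curvature vector of an immersion $f$ are denoted by $\ip{\,}{}_f$, $\alpha^f$ and $\mc^f$.

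\subsection{Principal normals}

A normal vector $\eta$ at $x\in M^n$ is a \emph{principal normal of multiplicity} $m\ge 1$ if
\[
\Delta_\eta=\{T\in T_xM:\ \alpha^f(T,X)=\ip TX_f\,\eta\ \text{ for all }X\in T_xM\}
\]
has dimension $m$. We call it \emph{multiple} if $m\ge2$. A conformal change of the ambient metric preserves the subspaces $\Delta_\eta$, the traceless part of $\alpha^f$ and the flatness of the normal bundle.

A distribution $\Delta$ is \emph{umbilical} if there is a section $\delta$ of $\Delta^\perp$ such that $(\nabla_TS)_{\Delta^\perp}=\ip TS\delta$ for all sections $T,S$ of $\Delta$. It is \emph{totally geodesic} if $\delta=0$. An umbilical distribution is integrable, and stays umbilical under conformal changes of the metric. We use the following known results.

\begin{proposition}[{\cite[Proposition 1.22]{DT}}]\label{umb}
If $\eta$ is a smooth field of principal normals of $f\colon M^n\to\R^{n+p}$ with constant multiplicity $m\ge2$, then $\Delta_\eta$ is umbilical.
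\end{proposition}

\begin{theorem}[\cite{Mo}]\label{moore}
If $f\colon M^n\to\R^{n+p}$, $1\le p\le n-3$, has conformally flat induced metric, then at each point it has a principal normal of multiplicity at least $n-p$.
\end{theorem}

\begin{theorem}\label{holo}
Let $f\colon M^n\to\R^{2n-2}$, $n\ge4$, have conformally flat induced metric and no multiple principal normal. Then its normal bundle is flat, and every point has a neighborhood with orthogonal coordinates that diagonalize $\alpha^f$.
\end{theorem}

The first assertion of Theorem \ref{holo} is proved in \cite{DT} (see also the introduction of \cite{DOV}), and the second is \cite[Theorem 1]{DOV}. That theorem is needed only for Proposition \ref{border}.

\subsection{Flat bilinear forms}

Let $W$ and $E$ be Euclidean vector spaces. A symmetric bilinear map $\gamma\colon W\times W\to E$ is \emph{flat} if
\[
\Phi(X,Y,Z,Z')=\ip{\gamma(X,Y)}{\gamma(Z,Z')}
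\]
is symmetric in its four arguments. The kernel of a flat form has codimension at most $\dim E$; this is the Chern--Kuiper inequality (see \cite{DT}). If $\{X_j\}$ is an orthonormal basis of $W$, flatness gives
\begin{equation}\label{third}
(X,Y)_\gamma:=\sum_j\ip{\gamma(X,X_j)}{\gamma(Y,X_j)}=\ip{\gamma(X,Y)}{\tr\gamma}.
\end{equation}
The form $(\,,)_\gamma$ is positive semidefinite and has the same kernel as $\gamma$. Taking the trace in \eqref{third} yields $\|\gamma\|=\|\tr\gamma\|$.

The commutativity in the next proof is the familiar one for the center of a form of degree at least three \cite{Ha}.

\begin{lemma}\label{center}
Let $\gamma$ be flat with trivial kernel, and let $k=\dim W$. There are a basis $e_1,\dots,e_k$ of $W$ and positive numbers $a_1,\dots,a_k$ with the following property. If $A$ is an endomorphism of $W$ such that $\gamma(A\,\cdot\,,\cdot)$ is symmetric, then $Ae_i=\lambda_ie_i$ for some real numbers $\lambda_i$, and
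\[
\|\gamma(A\,\cdot\,,\cdot)\|^2=\sum_{i=1}^k a_i\lambda_i^2 .
\]
\end{lemma}

\begin{proof}
Such an $A$ can be moved from any argument of $\Phi$ to any other. If $B$ is a second such endomorphism, then
\begin{align*}
\Phi(ABX,Y,Z,Z')&=\Phi(BX,AY,Z,Z')=\Phi(X,AY,BZ,Z')\\
&=\Phi(AX,Y,BZ,Z')=\Phi(BAX,Y,Z,Z').
\end{align*}
Thus $\gamma([A,B]X,Y)$ is orthogonal to the image of $\gamma$, so it vanishes, and $[A,B]=0$. By \eqref{third}, all these endomorphisms are self-adjoint for the inner product $(\,,)_\gamma$. Hence they are diagonal in a common $(\,,)_\gamma$-orthonormal basis $e_1,\dots,e_k$. Writing $X_j=\sum_ix_{ji}e_i$, we get
\[
\|\gamma(A\,\cdot\,,\cdot)\|^2=\sum_j(AX_j,AX_j)_\gamma=\sum_i\lambda_i^2\sum_jx_{ji}^2 .
\]
The numbers $a_i=\sum_jx_{ji}^2$ are positive because the matrix $(x_{ji})$ is invertible.
\end{proof}

\subsection{The Moebius lift}

In Minkowski space $\Lo=\Lo^{n+p+2}$ fix null vectors $p_0,w$ with $\ip{p_0}w=1$, and identify $\R^{n+p}$ with $\{p_0,w\}^\perp$. The map
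\[
\Psi(x)=p_0+x-\tfrac12\|x\|^2w
\]
embeds $\R^{n+p}$ isometrically in the light cone, with second fundamental form $-\ip{\,}{}w$. Its image meets each null line other than $\R w$ exactly once. In this way orthogonal transformations of $\Lo$ act as Moebius transformations of $\R^{n+p}\cup\{\infty\}$.

If $f\colon M^n\to\R^{n+p}$ is umbilic-free, define $\rho>0$ by
\[
\rho^2=\frac n{n-1}\big(\|\alpha^f\|^2-n\|\mc^f\|^2\big).
\]
The \emph{Moebius lift} of $f$ is $F=\rho\,\Psi\circ f$, and the \emph{Moebius metric} is the metric $\ip{\,}{}=\rho^2\ip{\,}{}_f$ that it induces. We denote the Levi-Civita connection of this metric by $\nabla$, identify $TM$ with $F_*TM$, and write $D$ for the derivative of $\Lo$-valued maps. The position vector $F$ is a parallel normal field, and $\ip{\alpha^F(X,Y)}F=-\ip XY$.

Fix a point of $M^n$, a normal vector $\eta$ of $f$ at that point, and $c\in\R$. The map
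\[
\iota(\xi)=\Psi_*\xi+\ip\xi\eta\,\Psi\circ f
\]
is a linear isometry of the normal space of $f$ onto a spacelike subspace $E$ of the normal space of $F$. The orthogonal complement of $E$ in that normal space is a Lorentzian plane containing $F$. Let $\nu$ be the vector in this plane with $\ip\nu F=-1$ and $\ip\nu\nu=c$. Since $\iota(\xi)$ is orthogonal to $\Psi\circ f$ and to its first derivatives,
\[
\ip{\alpha^F(X,Y)}{\iota(\xi)}=\rho\,\ip{\Psi_*\alpha^f(X,Y)-\ip XY_fw}{\iota(\xi)}=\rho\,\ip{\alpha^f(X,Y)-\ip XY_f\eta}{\xi}.
\]
Therefore
\begin{equation}\label{sff}
\alpha^F=\gamma+\ip{\,}{}\,\nu+\lambda F,\qquad\text{where}\quad \gamma=\rho\,\iota\circ\big(\alpha^f-\ip{\,}{}_f\,\eta\big)
\end{equation}
and $\lambda$ is a real symmetric bilinear form. By the definition of $\rho$, the traceless parts of $\gamma$ and $\alpha^F$ with respect to the Moebius metric satisfy
\begin{equation}\label{norm}
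\|\mathring\alpha^F\|^2=\|\mathring\gamma\|^2=\frac{n-1}n .
\end{equation}

\section{Examples}\label{examples}

Let $n=k+m$ with $k,m\ge1$, and let $\tilde c\in\{0,1,-1\}$. Define a conformal map
\[
\Theta\colon\Q^{k+p}_{\tilde c}\times\Q^m_{-\tilde c}\to\R^{n+p}
\]
as follows. If $\tilde c=0$, it is the identity. Otherwise one factor is a unit sphere $\Sp^a\subset\R^{a+1}$, the other is a hyperbolic space, taken as the half-space $\{z=(z_1,z'):z_1>0\}$, and $\Theta$ sends the pair formed by $y\in\Sp^a$ and $z$ to $(z_1y,z')$. In the light cone,
\begin{equation}\label{theta}
z_1^{-1}\Psi(z_1y,z')=y+z_1^{-1}\big(p_0+z'-\tfrac12\|z\|^2w\big).
\end{equation}
The last summand is the usual isometry of the half-space onto a sheet of the unit hyperboloid in $(\R^{a+1})^\perp$.

Given an isometric immersion $g\colon(M^k,ds^2)\to\Q^{k+p}_{\tilde c}$, the immersion
\begin{equation}\label{standard}
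f=\Theta\circ(g\times\Id)\colon M^k\times\Q^m_{-\tilde c}\to\R^{n+p}
\end{equation}
is called the \emph{cylinder}, the \emph{generalized cone} or the \emph{rotational submanifold} over $g$, for $\tilde c=0$, $1$ or $-1$, respectively. Its normal bundle is flat if and only if that of $g$ is. It has a principal normal with
\begin{equation}\label{kernel}
\Delta_\eta=\ker\alpha^g\oplus T\Q^m_{-\tilde c}.
\end{equation}
For $g$ with flat normal bundle, the next result is in \cite[Section 3]{AT}.

\begin{proposition}\label{profile}
Let $m\ge2$. The immersion \eqref{standard} is umbilic-free with constant Moebius curvature $c$ if and only if $ds^2$ has constant curvature $\tilde c$ (no condition if $k=1$), $\mc^g$ has no zeros, and $u=1/(k\|\mc^g\|)$ satisfies
\begin{equation}\label{hess}
\Hess u+\tilde c\,u\,ds^2=0,\qquad\|\grad u\|^2+\tilde c\,u^2=-c .
\end{equation}
\end{proposition}

\begin{proof}
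The umbilics and the Moebius metric of $f$ can be computed from $g\times\Id$. So, if $f$ is umbilic-free, its Moebius metric is $u^{-2}$ times the product metric, where for the moment $u>0$ is the function on $M^k$ defined by
\[
u^{-2}=\frac n{n-1}\Big(\|\alpha^g\|^2-\frac{k^2}n\|\mc^g\|^2\Big).
\]
If $ds^2$ has constant curvature $\tilde c$, then $\alpha^g$ is flat. In that case $\|\alpha^g\|=k\|\mc^g\|$, and the right-hand side equals $k^2\|\mc^g\|^2$.

Let $X,Y$ be orthonormal for the product metric. The sectional curvatures $K_0$ of the product metric and $K$ of the Moebius metric on their span are related by
\begin{equation}\label{conf}
K=u^2K_0+u\big(\Hess u(X,X)+\Hess u(Y,Y)\big)-\|\grad u\|^2 .
\end{equation}
Suppose that $K=c$. Planes tangent to the second factor give the second equation in \eqref{hess}. Planes spanned by one vector from each factor then give the first. Finally, planes tangent to $M^k$ show that $ds^2$ has curvature $\tilde c$.

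Conversely, suppose that these conditions hold, and let $X_1,Y_1$ be the components of $X,Y$ along $M^k$. Then $K_0=\tilde c\,(\|X_1\|^2+\|Y_1\|^2-1)$, and \eqref{conf} becomes $K=-\tilde cu^2-\|\grad u\|^2=c$.
\end{proof}

A solution of the first equation in \eqref{hess} is determined by its value and gradient at a point. Hence, if $M^k$ is locally identified with an open subset of $\R^k$, $\Sp^k\subset\R^{k+1}$ or $\Hy^k\subset\Lo^{k+1}$, then \eqref{hess} is equivalent to
\begin{equation}\label{mean}
\frac1{k\|\mc^g(x)\|}=
\begin{cases}\ip vx+b&\text{if }\tilde c=0,\\ \ip vx&\text{if }\tilde c=\pm1,\end{cases}
\qquad\text{with}\quad\ip vv=-c,
\end{equation}
for a constant vector $v$ and $b\in\R$. For $k=1$ this prescribes the curvature of the curve $g$, as for the curvature spirals. Cylinders over products of $k$ circles give examples for every $k\le\min\{p,n-2\}$.

\begin{example}\label{nonflat}
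Let $\phi\colon\R\to\R$ solve $\phi'=\sqrt{q^3-q/4}$, where $q=1+\sin^2\phi$. Define $g\colon\R^2\to\R^4$ by
\[
g(s,t)=\Big(\cos t,\ \sin t,\ t+\int_0^s\cos\phi,\ \int_0^s\sin\phi\Big).
\]
The induced metric $2(dt+\frac12\cos\phi\,ds)^2+\frac12q\,ds^2$ is flat and complete. In the orthonormal normal frame
\[
\xi_1=(\cos t,\sin t,0,0),\qquad \xi_2=q^{-1/2}(-\sin\phi\sin t,\ \sin\phi\cos t,\ -\sin\phi,\ \cos\phi)
\]
we have
\[
\alpha^g(\partial_t,\partial_t)=-\xi_1,\qquad\alpha^g(\partial_s,\partial_t)=0,\qquad\alpha^g(\partial_s,\partial_s)=\phi'q^{-1/2}\xi_2 .
\]
Thus $2\mc^g=-q^{-1}\xi_1+2\phi'q^{-3/2}\xi_2$, which gives $\|\mc^g\|=1$. By Proposition \ref{profile}, the cylinder over $g$ in $\R^{n+2}$, $n\ge4$, has flat Moebius metric.

The shape operators of $\xi_1$ and $\xi_2$ have rank one, with kernels spanned by $\partial_s$ and $\partial_t$. They commute only where these vectors are orthogonal, that is, where $\cos\phi=0$. So the normal bundle is not flat on any open subset.
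\end{example}

\begin{example}\label{torus}
Let $n\ge3$, and let $g$ be the inclusion of the flat torus
\[
\Sp^1(r_1)\times\dots\times\Sp^1(r_{n-1})\subset\Sp^{2n-3},\qquad \textstyle\sum_i r_i^2=1 .
\]
The cone $f$ over $g$, given by \eqref{standard} with $m=1$, lies in $\R^{2n-2}$ and has codimension $n-2$. The principal normals of $g\times\Id$ are $0$ and vectors $\eta_1,\dots,\eta_{n-1}$ with $\ip{\eta_i}{\eta_j}=-1$ for $i\ne j$. These $n$ vectors are distinct, so none is multiple.

The Moebius metric of $f$ is a constant multiple of the flat product metric, because $g\times\Id$ is homogeneous. Thus $f$ has constant Moebius curvature zero. By \eqref{kernel}, no open piece of $f$ is Moebius congruent to an immersion \eqref{standard} with $m\ge2$.
\end{example}

\section{Submanifolds with a multiple principal normal}

Throughout this section $f\colon M^n\to\R^{n+p}$, $n\ge3$, is umbilic-free, has constant Moebius curvature $c$, and has a multiple principal normal $\eta$ at each point. We write $\Delta=\Delta_\eta$, $m=\dim\Delta$ and $k=n-m\ge1$, and we use \eqref{sff} with this $\eta$ and this $c$. Note that $\ker\gamma=\Delta$.

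\subsection{The second fundamental form of the lift}

\begin{lemma}\label{point}
At each point $\alpha^F=\gamma+\ip{\,}{}\,\nu$, the form $\gamma$ is flat, and $\|\gamma\|=1$. Moreover $k\le p$, and $\eta$ is the only multiple principal normal.
\end{lemma}

\begin{proof}
By \eqref{sff}, the Gauss equation of $F$ reads
\begin{multline*}
\ip{\gamma(X,X')}{\gamma(Y,Y')}-\ip{\gamma(X,Y')}{\gamma(Y,X')}\\
=\lambda(X,X')\ip Y{Y'}+\lambda(Y,Y')\ip X{X'}-\lambda(X,Y')\ip Y{X'}-\lambda(Y,X')\ip X{Y'} .
\end{multline*}
Taking for $Y=Y'$ a unit vector $T\in\Delta$, we obtain
\begin{equation}\label{lam}
\lambda(X,X')=-\lambda(T,T)\ip X{X'}\qquad\text{for }X,X'\perp T.
\end{equation}
Choose a unit vector $S\in\Delta$ orthogonal to $T$, and a unit vector $X$ orthogonal to both. Then $\lambda(S,S)=-\lambda(T,T)$, and also $\lambda(S,S)=-\lambda(X,X)=\lambda(T,T)$. Hence $\lambda$ vanishes on $\Delta\times\Delta$ and, by \eqref{lam}, on $T^\perp\times T^\perp$ for every unit $T\in\Delta$. Since $m\ge2$, it follows that $\lambda=0$.

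The Gauss equation now says that $\gamma$ is flat. Therefore $k\le p$, and
\[
\|\mathring\gamma\|^2=\|\gamma\|^2-\tfrac1n\|\tr\gamma\|^2=\tfrac{n-1}n\|\gamma\|^2 .
\]
By \eqref{norm}, $\|\gamma\|=1$. A second multiple principal normal would provide orthonormal vectors $X,Y$ with $\gamma(X,X)=\gamma(Y,Y)\ne0$ and $\gamma(X,Y)=0$, contradicting flatness.
\end{proof}

\begin{lemma}\label{smooth}
The set $M_0$ of points near which $m$ is constant is open and dense, and $\eta$ and $\Delta$ are smooth on $M_0$.
\end{lemma}

\begin{proof}
Let $x_j\to x$. Along a subsequence the spaces $\Delta(x_j)$ have the same dimension and converge. Then $\eta(x_j)$ converges to a principal normal $\eta'$ such that $\Delta_{\eta'}$ contains the limit space. By uniqueness, $\eta'=\eta(x)$. Thus $\eta$ is continuous and $m$ is upper semicontinuous. The latter implies that $M_0$ is dense, and it is clearly open.

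Given $x\in M_0$, choose a smooth normal field $\xi$ with $\xi(x)=\mc^f(x)-\eta(x)$. At $x$, the form $\ip{\alpha^f-\ip{\,}{}_f\eta}{\xi}$ is a positive multiple of \eqref{third}, so its kernel is $\Delta(x)$. Hence the eigenvalue $\ip\eta\xi$ of the shape operator $A_\xi$ has multiplicity exactly $m$ at $x$. At a nearby point, $A_\xi$ has exactly $m$ eigenvalues close to this one. They all equal $\ip\eta\xi$, with eigenspace $\Delta$. So $\Delta$ is the image of a smooth spectral projection, and $\eta=\alpha^f(T,T)$, for $T\in\Delta$ with $\ip TT_f=1$, is smooth as well.
\end{proof}

\subsection{The leaves of the principal distribution}

We now work on a connected component $U$ of $M_0$. By Proposition \ref{umb}, $\Delta$ is umbilical for the Moebius metric. Let $\delta$ be its mean curvature vector field, and set
\[
N=\delta+\nu,\qquad\kappa=\ip NN,\qquad V=\Delta\oplus\R N .
\]
Observe that $\ip NF=-1$. For $Y\in\Delta^\perp$ put $\hat Y=Y+\ip Y\delta F$. The map $Y\mapsto\hat Y$ is a linear isometry of $\Delta^\perp$ onto a spacelike subspace $P$ of $\Lo$.

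\begin{lemma}\label{leaves}
The function $\kappa$ and the subspaces $V$, $E$ and $P$ of $\Lo$ are constant along each leaf of $\Delta$. Along a unit-speed geodesic of a leaf, $F'''+\kappa F'=0$.
\end{lemma}

\begin{proof}
For sections $T,S$ of $\Delta$, Lemma \ref{point} gives
\begin{equation}\label{DTS}
D_TS=(\nabla_TS)_\Delta+\ip TS N .
\end{equation}
So each leaf is an umbilical submanifold of $\Lo$ with mean curvature vector $N$. Since $m\ge2$, the Codazzi equation of the leaf shows that $N$ is parallel in its normal connection, that is,
\begin{equation}\label{DTN}
D_TN=-\kappa T .
\end{equation}
It follows that $\kappa$, $V$ and $V\oplus\R F$ are constant along the leaf. Along a unit-speed geodesic with velocity $T$ we have $F'=T$, $T'=N$ and $N'=-\kappa T$, which is the stated equation.

The spaces $E$ and $P$ are orthogonal to each other and to $V\oplus\R F$. Comparing dimensions gives $(V\oplus\R F)^\perp=E\oplus P$, so this sum is constant along leaves. If $\xi$ is a section of $E$ and $Y\in\Delta^\perp$, then
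\[
\ip{D_T\xi}{\hat Y}=-\ip\xi{\alpha^F(T,Y)}-\ip Y\delta\ip\xi T=0 .
\]
Hence $D_T\xi\in E$. Thus $E$, and with it $P$, is constant along leaves.
\end{proof}

The next lemma is where the constancy of $\|\gamma\|$ will be exploited.

\begin{lemma}\label{poles}
Let $\kappa\in\R$, and let $v_1,\dots,v_k$ be real solutions of $y'''+\kappa y'=0$ with $v_i(0)=1$. If $\sum_ia_iv_i^{-2}$ is constant near $0$ for some positive numbers $a_i$, then every $v_i$ is identically $1$.
\end{lemma}

\begin{proof}
Let $y_0,y_1$ solve $y''+\frac\kappa4y=0$ with $y_0(0)=y_1'(0)=1$ and $y_0'(0)=y_1(0)=0$. Then $y_0^2$, $y_0y_1$, $y_1^2$ form a basis of solutions of $y'''+\kappa y'=0$, and $y_0^2+\frac\kappa4y_1^2=1$. In the local parameter $s=y_1/y_0$ we therefore have $v_i=Q_i(s)/Q_0(s)$. Here $Q_0=1+\frac\kappa4s^2$, and $Q_i$ is a real polynomial of degree at most two with $Q_i(0)=1$.

The rational function $\sum_ia_i(Q_0/Q_i)^2$ is constant. So each $Q_0/Q_i$ is bounded on $\R$, and has no pole in $\R\cup\{\infty\}$. If some $Q_0/Q_i$ is not constant, it must have a pole at a nonreal point $z$. Every $Q_j$, $j\ge1$, that vanishes at $z$ equals $(1-s/z)(1-s/\bar z)$, hence equals $Q_i$. The sum is then
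\[
\Big(\sum_{j\,:\,Q_j=Q_i}a_j\Big)(Q_0/Q_i)^2
\]
plus terms that are regular at $z$. It has a pole at $z$, a contradiction.
\end{proof}

\begin{proposition}\label{geodesic}
The distribution $\Delta^\perp$ is totally geodesic for the Moebius metric.
\end{proposition}

\begin{proof}
Fix $x\in U$ and work in a foliation chart of $\Delta$ around $x$. By Lemma \ref{leaves}, $E$ and $P$ descend to the local space of leaves. So there are orthonormal frames $\xi_1,\dots,\xi_p$ of $E$ and $Y_1,\dots,Y_k$ of $\Delta^\perp$ such that the $\Lo$-valued maps $\xi_r$ and $\hat Y_j$ are constant along leaves.

Let $Z_1,\dots,Z_k$ be sections of $\Delta^\perp$ that project to vector fields on the space of leaves, with $Z_i(x)=Y_i(x)$. Then the maps $D_{Z_i}\hat Y_j$ are constant along leaves too. Differentiating $\ip F{\hat Y_j}=0$, and using that $\xi_r$ is orthogonal to $F$ and to $TM$, we find
\begin{equation}\label{key}
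\ip{Z_i}{Y_j}=-\ip F{D_{Z_i}\hat Y_j},\qquad\ip{\gamma(Z_i,Y_j)}{\xi_r}=\ip{D_{Z_i}\hat Y_j}{\xi_r}.
\end{equation}
Thus, along a leaf, the first function is linear in $F$ and the second is constant.

Take a unit vector $T\in\Delta(x)$, and let $\sigma(t)$ be the geodesic of the leaf with $\sigma'(0)=T$. Along $\sigma$, use the frames $Y_j$ and $\xi_r$ to identify $\Delta^\perp$ with $\R^k$ and $E$ with $\R^p$. The restriction of $\gamma$ to $\Delta^\perp$ becomes a family $\gamma_t$ of flat forms with trivial kernel and norm one. Define $J(t)$ by $J(t)Y_i=Z_i$. By \eqref{key} and Lemma \ref{leaves},
\[
J(0)=I,\qquad J'''+\kappa J'=0,\qquad\gamma_t(J(t)\,\cdot\,,\cdot)=\gamma_0 .
\]
Hence $\gamma_0(J(t)^{-1}\cdot\,,\cdot)=\gamma_t$ is symmetric for small $t$. Lemma \ref{center}, applied to $\gamma_0$, yields a basis $e_i$ and numbers $a_i>0$, independent of $t$, such that
\[
J(t)e_i=v_i(t)e_i\qquad\text{and}\qquad 1=\|\gamma_t\|^2=\sum_ia_iv_i(t)^{-2}.
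\]
The $v_i$ satisfy the hypotheses of Lemma \ref{poles}, so $J(t)=I$.

Extend $T$ to a section of $\Delta$. Then $[T,Z_i]\in\Delta$, and $\ip{Z_i}{\nabla_TY_j}=\ip{Z_i}{D_T\hat Y_j}=0$. Therefore, at $x$,
\[
0=T\ip{Z_i}{Y_j}=\ip{\nabla_TZ_i}{Y_j}=\ip{\nabla_{Z_i}T}{Y_j}=-\ip T{\nabla_{Z_i}Y_j}.
\]
Since $x$ and $T$ are arbitrary, the proposition follows.
\end{proof}

\section{The main result}

We can now give the classification.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$, $n\ge3$, be an umbilic-free immersion with constant Moebius curvature $c$. Assume one of the following:
\begin{itemize}
\item[(a)] $p\le n-3$;
\item[(b)] $p$ is arbitrary and $f$ has a multiple principal normal at every point.
\end{itemize}
Then there is an open dense subset $M_0\subset M^n$ with the following property. For each connected component $U$ of $M_0$ there are $\tilde c\in\{0,1,-1\}$, an integer $1\le k\le\min\{p,n-2\}$ and a Moebius transformation $\tau$ such that $\tau\circ f|_U$ is locally the cylinder, the generalized cone or the rotational submanifold over an isometric immersion
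\[
g\colon M^k\to\Q^{k+p}_{\tilde c},
\]
where $M^k$ has constant curvature $\tilde c$, $\ker\alpha^g=0$, and $\|\mc^g\|$ is given by \eqref{mean}. If the multiple principal normal has constant multiplicity, one can take $M_0=M^n$.

Conversely, all these submanifolds have constant Moebius curvature $c$. For no $n\ge3$ can the bound in (a) be replaced by $p\le n-2$.
\end{theorem}

\begin{proof}
The converse is Proposition \ref{profile}, and the last assertion is Example \ref{torus}. The metric induced by $f$ is conformal to one of constant curvature, so (a) implies (b) by Theorem \ref{moore}. We may thus use the results and notation of Section 4, with $M_0$ as in Lemma \ref{smooth}. In particular $1\le k\le\min\{p,n-2\}$. What follows is a light cone version of the reduction theorem of \cite{DFT}.

We claim that $V$ is constant on $U$. By Lemma \ref{leaves}, only derivatives in directions $X\in\Delta^\perp$ need to be checked. For a section $T$ of $\Delta$, Lemma \ref{point} and Proposition \ref{geodesic} give $D_XT=\nabla_XT\in\Delta$. Together with \eqref{DTS}, this shows that $D_ZT\in V$ for every tangent vector $Z$. If $T$ has unit length, then $N=D_TT-(\nabla_TT)_\Delta$, so
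\[
D_XN=D_T(D_XT)+D_{[X,T]}T-D_X(\nabla_TT)_\Delta\in V .
\]
This proves the claim. The fixed space $V$ has dimension $m+1$. It is Euclidean, Lorentzian or degenerate according as $\kappa$ is positive, negative or zero. Hence $\tilde c=-\operatorname{sign}\kappa$ is constant on $U$.

Next we find a Moebius transformation $\tau$ and a map $(h,\pi)\colon U\to\Q^{k+p}_{\tilde c}\times\Q^m_{-\tilde c}$ such that
\begin{equation}\label{split}
\tau\circ f=\Theta\circ(h,\pi),\qquad h_*\Delta=0,\qquad\pi_*\Delta^\perp=0 .
\end{equation}

Suppose first that $\kappa\ne0$. The component of $F$ in $V$ is $-N/\kappa$, whose squared length is $1/\kappa$. With $\mu=|\kappa|^{-1/2}$ we can therefore write
\[
F=\mu(h+\pi),\qquad h\in V^\perp,\quad\pi\in V,\quad\ip hh=\tilde c=-\ip\pi\pi .
\]
Thus $h$ and $\pi$ take values in a unit sphere and a unit hyperboloid, in some order. After an orthogonal transformation of $\Lo$, formula \eqref{theta} gives the first equation in \eqref{split}. For $T\in\Delta$ we have $D_TF\in V$ and $T\mu=0$, so $h_*T=0$. For $X\in\Delta^\perp$, the vector $D_X(\mu\pi)$ is the $V$-component of $X$. This is a multiple of $N$, hence of $\pi$. As $\ip\pi\pi$ is a nonzero constant, $\pi_*X=0$.

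Now suppose that $\kappa=0$, so that $\R N$ is the radical of $V$. After an orthogonal transformation of $\Lo$ we may assume that $V=\R w\oplus\R^m$, where $\R^m$ is the second factor of $\R^{n+p}=\R^{k+p}\times\R^m$. The function $\mu=\ip Fw$ has no zeros, since $\ip FN=-1$. Hence $F=\mu\,\Psi\circ(h,\pi)$, where $(h,\pi)=\tau\circ f$. For $T\in\Delta$ we have $T\mu=\ip Tw=0$, so
\[
\mu\,\Psi_*(h_*T,\pi_*T)=T\in V ,
\]
which forces $h_*T=0$. Consequently $\pi_*\Delta=\R^m$. Because $(h,\pi)$ is a conformal immersion, $\pi_*\Delta^\perp=0$. This establishes \eqref{split} in all cases.

Both $\Delta^\perp$ and $\Delta$ are integrable, so $U$ is locally a product $M^k\times L^m$ of their leaves. By \eqref{split}, $h$ induces an immersion $g\colon M^k\to\Q_{\tilde c}^{k+p}$, and $\pi$ induces a local diffeomorphism $L^m\to\Q^m_{-\tilde c}$. Thus $\tau\circ f$ is locally of the form \eqref{standard}. Since $m\ge2$, Proposition \ref{profile} shows that $g$ induces a metric of curvature $\tilde c$ and satisfies \eqref{mean}. Finally, $\ker\alpha^g=0$ by \eqref{kernel}, because the only multiple principal normal has multiplicity $m$.
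\end{proof}

For flat normal bundles we obtain Theorems 4.1 and 5.1 of \cite{AT} with no restriction on the codimension.

\begin{corollary}
Let $f\colon M^n\to\R^{n+p}$, $n\ge3$, be umbilic-free, with constant Moebius curvature and flat normal bundle. Suppose that it has the same number $k+1<n$ of distinct principal normals at every point. Then the conclusion of Theorem \ref{main} holds with $M_0=M^n$, and $g$ has flat normal bundle.
\end{corollary}

\begin{proof}
The spaces $\Delta_\eta$ span each tangent space, so some principal normal is multiple. By Lemma \ref{point} the others have multiplicity one. The multiple one therefore has constant multiplicity $n-k$, and Theorem \ref{main} applies.
\end{proof}

We end with the borderline codimension $p=n-2$. The points with a multiple principal normal form a closed set, and Theorem \ref{main} applies on its interior. On its complement we have the following.

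\begin{proposition}\label{border}
Let $f\colon M^n\to\R^{2n-2}$, $n\ge4$, have constant Moebius curvature $c$ and no multiple principal normal. Then $f$ has flat normal bundle, and near each point there are principal coordinates in which the Moebius metric $\sum_iv_i^2dx_i^2$ satisfies
\begin{equation}\label{guichard}
v_1^2+\dots+v_{n-1}^2=v_n^2,\qquad v_1^{-2}+\dots+v_{n-1}^{-2}=1+v_n^{-2}.
\end{equation}
If the $v_i$ are constant, then $f$ is locally Moebius congruent to a cone as in Example \ref{torus}.
\end{proposition}

\begin{proof}
Take the coordinates given by Theorem \ref{holo}, and let $X_i=v_i^{-1}\partial_i$. By \eqref{sff}, $\alpha^F(X_i,X_j)=\lambda(X_i,X_j)F$ for $i\ne j$. The Gauss equation for $\ip{R(X_i,X_l)X_l}{X_j}=0$, with $l\ne i,j$, shows that this vanishes. Set
\[
\zeta_i=\alpha^F(X_i,X_i)+\tfrac c2F,\qquad a_i=\ip{\zeta_i}{\zeta_i}.
\]
The $\zeta_i$ are distinct and satisfy $\ip{\zeta_i}F=-1$. By the Gauss equation they are pairwise orthogonal.

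Two orthogonal vectors of $\Lo$ that are not spacelike are proportional, so at most one $\zeta_i$ fails to be spacelike. The normal space of $F$ is Lorentzian of dimension $n$. Hence the $\zeta_i$ form a basis of it with, say, $a_1,\dots,a_{n-1}>0>a_n$. Then $F=-\sum_i\zeta_i/a_i$, and $\ip FF=0$ gives $\sum_i1/a_i=0$. Equation \eqref{norm} gives $\sum_ia_i=1$.

For $j\ne i$, the Codazzi equation is
\[
\nabla^\perp_{\partial_j}\zeta_i=(\partial_j\log v_i)(\zeta_j-\zeta_i).
\]
It implies $\partial_j(a_iv_i^2)=0$. After reparametrizing each coordinate we have $|a_i|=v_i^{-2}$, and \eqref{guichard} follows.

If the $v_i$ are constant, then $c=0$. The Codazzi equation and the constancy of the products $\ip{\zeta_i}{\zeta_j}$ show that the $\zeta_i$ are parallel. Thus $D_{X_j}X_i=\delta_{ij}\zeta_i$ and $D_{X_j}\zeta_i=-\delta_{ij}a_iX_i$, so the planes spanned by $X_i$ and $\zeta_i$ are constant. Therefore $F=-\sum_i\zeta_i/a_i$ parametrizes part of a product of $n-1$ circles and a hyperbola. By \eqref{theta}, $f$ is Moebius congruent to a piece of the cone in Example \ref{torus} with $r_i=v_i/v_n$.
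\end{proof}

\begin{remarks}
(i) We have not been able to decide whether a metric $\sum_iv_i^2dx_i^2$ of constant curvature can satisfy \eqref{guichard} with nonconstant $v_i$. If it cannot, then the cones of Example \ref{torus} are the only additional submanifolds in codimension $n-2$, $n\ge4$. For $n=4$ this is the case of four distinct principal normals left open in \cite{AT}. Theorem \ref{main} and Proposition \ref{border} show that nothing else remains in codimension two for $n\ge4$, whether or not the normal bundle is flat.

(ii) As in \cite{AT}, for $k\ge2$ the immersions $g$ in Theorem \ref{main} are characterized by their curvature and by \eqref{mean}, and are not listed individually. Example \ref{nonflat} shows that they form a strictly larger class than the one that appears there.
\end{remarks}

\end{document}
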